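# A short proof of subgroup mixing in Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bontemps proved that the conjugation action of BS(m,n) on the infinite-phenotype piece of its perfect kernel is topologically μ-mixing, and that the same holds on every piece when |m| = |n|. The support of μ was assumed bounded, symmetric and generating. We give an elementary proof consisting of a convexity inequality, a count on spheres of the Bass–Serre tree, and ping-pong. It applies to every μ whose support generates the group as a semigroup. We also give a short proof of Bontemps's non-mixing theorem for the remaining pieces.

## 1. Introduction

### Definitions

Let $G$ be a countable group. Its space of subgroups carries the topology inherited from $\{0,1\}^G$. For sets $U,V$ of subgroups, put
$$\mathcal N(U,V)=\{g\in G : g\Lambda g^{-1}\in V\text{ for some }\Lambda\in U\}.$$
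Let $\mu$ be a probability measure on $G$, with convolution powers $\mu^k$. The action on a conjugation-invariant set $\mathcal S$ of subgroups is *topologically $\mu$-mixing* if $\mu^k(\mathcal N(U,V))\to1$ for all nonempty relatively open $U,V\subseteq\mathcal S$. We call $\mu$ *non-degenerate* if its support generates $G$ as a semigroup.

Fix integers $m,n$ with $|m|,|n|\ge2$, and let
$$\Gamma=\mathrm{BS}(m,n)=\langle b,t\mid tb^mt^{-1}=b^n\rangle .$$
Write $|N|_p$ for the $p$-adic valuation of $N$, and set
$$\mathrm{Ph}(N)=\prod_{p\,:\ |m|_p=|n|_p<|N|_p}p^{|N|_p}\quad(N\ge1),\qquad \mathrm{Ph}(\infty)=\infty .$$
Throughout, $P$ denotes a value of this function, so that $\mathrm{Ph}(P)=P$. The *phenotype* of $\Lambda\le\Gamma$ is $\mathrm{Ph}([\langle b\rangle:\Lambda\cap\langle b\rangle])$. Let $\mathcal K_P$ be the set of subgroups of phenotype $P$ that have infinitely many vertex orbits in the Bass–Serre tree of $\Gamma$.

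### Previous results

Carderi, Gaboriau, Le Maître and Stalder [CGLS] showed that the sets $\mathcal K_P$ partition the perfect kernel of $\Gamma$ into invariant, topologically transitive pieces. High topological transitivity was proved in [GLS]. Hull, Minasyan and Osin [HMO] introduced topological $\mu$-mixing and established it for spaces of convex cocompact subgroups of acylindrically hyperbolic groups, a class that does not contain $\Gamma$.

Bontemps [Bo, Theorems 1.2 and 1.1] proved the following.

* If $P=\infty$ or $|m|=|n|$, the action on $\mathcal K_P$ is topologically $\mu$-mixing whenever the support of $\mu$ is symmetric, generates $\Gamma$, and moves a vertex of the Bass–Serre tree by a bounded amount.
* If $|m|\ne|n|$, there is a measure $\mu$ with finite, symmetric, generating support for which no $\mathcal K_P$ with $P<\infty$ is topologically $\mu$-mixing.

The proof of mixing in [Bo] is the only one I know of. It starts from the Cartwright–Soardi theorem [CS] that the random walk converges to an end of the tree. Stopping-time arguments then show that the walk eventually leaves certain subtrees for good. Finally, partial actions are pasted along the trajectory, using the $(m,n)$-graphs and maximal forest saturations of [CGLS, GLS].

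### What is new

We reprove both statements without any of these tools, in the following stronger forms.

**Theorem A.** *Suppose that $P=\infty$ or $|m|=|n|$. Then the action of $\Gamma$ on $\mathcal K_P$ is topologically $\mu$-mixing for every non-degenerate probability measure $\mu$.*

**Theorem B.** *Suppose that $P<\infty$ and $|m|\neq|n|$. Let $\mu$ have support $\{b^{\pm1},t^{\pm1}\}$, with $\mu(t)\ne\mu(t^{-1})$. Then there is a nonempty open $U\subseteq\mathcal K_P$ such that*
$$\mu^k(\mathcal N(U,U))\le1-|\mu(t)-\mu(t^{-1})|\qquad\text{for all }k\ge1 .$$
*In particular, the action on $\mathcal K_P$ is not topologically $\mu$-mixing.*

A symmetric generating set generates as a semigroup, so Theorem A contains Bontemps's mixing theorem. It needs no boundedness, symmetry or moment assumption.

The main simplification is that the proof of Theorem A never follows a trajectory of the walk. We show that the complement of $\mathcal N(U,V)$ is small in a combinatorial sense that does not involve $\mu$. Every set that is small in this sense has $\mu^k$-measure tending to zero. The only outside facts used in the paper are the description of the Bass–Serre tree [Se] and, for Theorem B, the gambler's ruin formula.

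Several ideas are borrowed. The notion of smallness is due to Solecki [So] and was developed by Banakh [Ba]. Splitting a convenient measure off a convolution power is Doeblin's device, used for instance by Gouëzel [Go] with Schottky sets. Combining one subgroup with a distant conjugate of another is a strategy of [AG, HMO]. The obstruction in Theorem B, a $p$-adic valuation pushed up by the drift, is Bontemps's. We express it as a single conjugation identity.

## 2. Null sets and random walks

Call $A\subseteq G$ *null* if for every $\varepsilon>0$ there is a finitely supported probability measure $\sigma$ on $G$ such that
$$\sigma(xAy)\le\varepsilon\qquad\text{for all }x,y\in G. \tag{1}$$
In the language of [Ba], $A$ has Solecki submeasure zero.

**Lemma 1.** *If $A$ is null and $\mu$ is non-degenerate, then $\mu^k(A)\to0$.*

*Proof.* Let $S$ be the support of $\mu$. Fix $s\in S$ and $d\ge1$ with $1\in S^d$. Each $f\in G$ lies in some $S^r$. Choose $0\le j(f)<d$ with $d\mid r+j(f)$. Then $fs^{j(f)}\in S^\ell$ for all large multiples $\ell$ of $d$.

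Given $\varepsilon>0$, take $\sigma$ as in (1), and let $\tau$ be its image under $f\mapsto fs^{j(f)}$. For all $x,y\in G$,
$$\tau(xAy)\le\sum_{j=0}^{d-1}\sigma(xAys^{-j})\le d\varepsilon .$$
The support of $\tau$ is a finite subset of some $S^\ell$. Hence $\mu^\ell=c\tau+(1-c)\rho$ for some $0<c<1$ and some probability measure $\rho$. Put $a_k=\sup_x\mu^k(xA)$. Then
$$\mu^{\ell+k}(xA)=c\sum_y\tau(xAy^{-1})\,\mu^k(y)+(1-c)\sum_z\rho(z)\,\mu^k(z^{-1}xA)\le c\,d\varepsilon+(1-c)a_k .$$
By induction, $a_k\le d\varepsilon+(1-c)^{\lfloor k/\ell\rfloor}$. Since $d$ does not depend on $\varepsilon$, it follows that $a_k\to0$. ∎

## 3. Mixing for groups acting on a regular tree

In this section $T$ is a regular tree of finite degree $q+1\ge3$, with a base vertex $v$. We assume that the countable group $G$ acts on $T$ and that

> $(*)$ $G$ is transitive on vertices, and each neighbour of $v$ is moved by some element fixing $v$.

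A subgroup is *edge-free* if none of its nontrivial elements fixes both endpoints of an edge. Let $\mathcal F(G)$ be the space of edge-free subgroups with infinitely many vertex orbits. It is invariant under conjugation.

**Theorem C.** *For all nonempty open $U,V\subseteq\mathcal F(G)$, the set $G\setminus\mathcal N(U,V)$ is null. Consequently, the action on $\mathcal F(G)$ is topologically $\mu$-mixing for every non-degenerate $\mu$.*

Subtrees are nonempty and are identified with their vertex sets. A subtree is *thin* if it does not contain balls of $T$ of arbitrarily large radius. Two subtrees are *separated* if, for some vertex $u$, they lie in different components of $T\setminus\{u\}$.

**Lemma 2.** *If $X_1,X_2$ are thin subtrees, then the set*
$$A=\{g\in G: X_1\text{ and }gX_2\text{ are not separated}\}$$
*is null.*

*Proof.* Choose $D$ such that neither $X_i$ contains a ball of radius $D-1$. Let $Z$ be the smallest subtree containing $v$ and a given translate of $X_1$ or $X_2$. The vertices of $Z$ outside that translate have degree at most $2$ in $Z$. Therefore $Z$ contains no ball of radius $D$.

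*Counting.* Root $T$ at $v$, and let $\Sigma_r$ be the sphere of radius $r\ge1$ about $v$. A vertex $u\in\Sigma_r$ has $q^{2D}$ descendants in $\Sigma_{r+2D}$. If $u\notin Z$, none of them lies in $Z$. If $u\in Z$, at least one lies outside $Z$, since otherwise $Z$ would contain the ball of radius $D$ about a descendant of $u$ in $\Sigma_{r+D}$. Thus
$$\frac{|Z\cap\Sigma_{r+2D}|}{|\Sigma_{r+2D}|}\le(1-q^{-2D})\,\frac{|Z\cap\Sigma_r|}{|\Sigma_r|}.$$
Given $\varepsilon>0$, we can therefore fix $r\ge1$, independent of the translate, such that
$$|Z\cap\Sigma_r|\le\tfrac{\varepsilon}{2}\,|\Sigma_r| . \tag{2}$$

*The measure.* For each pair $u_1,u_2\in\Sigma_r$, choose $f=f(u_1,u_2)\in G$ such that $fu_2=u_1$ and such that $v$ and $fv$ lie in different components of $T\setminus\{u_1\}$. This is possible by $(*)$: take any $f$ with $fu_2=u_1$ and, if $v$ and $fv$ lie in the same component, multiply $f$ on the left by an element that fixes $u_1$ and moves that component. Let $\sigma$ be the law of $f(u_1,u_2)$ when $(u_1,u_2)$ is uniform in $\Sigma_r\times\Sigma_r$.

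Fix $x,y\in G$. Let $Z_1$ and $Z_2$ be the smallest subtrees containing $\{v\}\cup xX_1$ and $\{v\}\cup y^{-1}X_2$ respectively. By (2), with probability at least $1-\varepsilon$ we have both $u_1\notin Z_1$ and $u_2\notin Z_2$. In that case the subtrees $Z_1\ni v$ and $fZ_2\ni fv$ avoid $u_1$, so $u_1$ separates them. Hence $xX_1$ and $fy^{-1}X_2$ are separated, which means that $x^{-1}fy^{-1}\notin A$. Therefore $\sigma(xAy)\le\varepsilon$. ∎

**Lemma 3 (ping-pong).** *Let $H_1,H_2\le G$ be edge-free subgroups preserving separated subtrees $X_1,X_2$ respectively. Then $L=\langle H_1,H_2\rangle$ belongs to $\mathcal F(G)$, and $lX_1\cap X_1=\emptyset$ for every $l\in L\setminus H_1$.*

*Proof.* Let $u$ be a separating vertex. Let $C_1\supseteq X_1$, $C_2\supseteq X_2$ and $C_3$ be three distinct components of $T\setminus\{u\}$. We claim that
$$h(T\setminus C_i)\subseteq C_i\setminus X_i\qquad\text{for }h\in H_i\setminus\{1\},\ i=1,2. \tag{3}$$
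Indeed, $T\setminus C_i$ is connected and misses $X_i$, so it lies in one component $W$ of $T\setminus X_i$. Exactly one edge joins $W$ to $X_i$, and $h$ does not fix it. So $hW$ is a different component of $T\setminus X_i$. It therefore misses both $X_i$ and $T\setminus C_i$, which proves (3).

Every nontrivial element of $L$ is a nonempty word $w$ whose letters come alternately from $H_1\setminus\{1\}$ and $H_2\setminus\{1\}$. Applying (3) one letter at a time, from the right, gives three conclusions.

(a) We always have $wC_3\subseteq C_1\cup C_2$. So the infinitely many vertices of $C_3$ lie in distinct $L$-orbits.

(b) If $w$ ends in $H_2$, then $wX_1\subseteq(C_1\setminus X_1)\cup C_2$, which misses $X_1$. Every $l\in L\setminus H_1$ equals $wh$ for such a word $w$ and some $h\in H_1$. So $lX_1=wX_1$ misses $X_1$.

(c) If $w$ begins in $H_1$ and ends in $H_2$, then $wC_1\subsetneq C_1$. Such a $w$ fixes no vertex. Otherwise, by local finiteness, a positive power of $w$ would fix the edge joining $u$ to $C_1$, and so would map $C_1$ onto itself. Every element of $L$ is conjugate to such a word or to an element of $H_1\cup H_2$. So $L$ is edge-free. ∎

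*Proof of Theorem C.* Pick $\Lambda_1\in V$ and $\Lambda_2\in U$. Any finite subset of $G$ lies in
$$E=\{g\in G:\operatorname{dist}(v,gv)\le R\}$$
once $R$ is large. So we may fix $R$ such that, for $L\in\mathcal F(G)$,
$$L\cap E=\Lambda_1\cap E\ \Longrightarrow\ L\in V,\qquad\quad L\cap E=\Lambda_2\cap E\ \Longrightarrow\ L\in U .$$

Let $H_i=\langle\Lambda_i\cap E\rangle$, an edge-free subgroup. Let $X_i$ be the union of the balls of radius $R$ about the points of $H_iv$. This set is $H_i$-invariant, and it is connected because the generators of $H_i$ move $v$ by at most $R$. It consists of finitely many $H_i$-orbits, whereas $H_i\le\Lambda_i$ has infinitely many orbits in $T$. Hence $X_i\ne T$, and the $H_i$-invariant function $\operatorname{dist}(\cdot,T\setminus X_i)$ is bounded on $X_i$. So $X_i$ is a thin subtree.

By Lemma 2, it suffices to show that $g\in\mathcal N(U,V)$ whenever $X_1$ and $gX_2$ are separated. For such a $g$, Lemma 3 gives
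$$L=\langle H_1,\ gH_2g^{-1}\rangle\in\mathcal F(G).$$
If $l\in L\cap E$, then $lv\in lX_1\cap X_1$, so $l\in H_1\le\Lambda_1$ by the same lemma. Conversely, $\Lambda_1\cap E\subseteq H_1\le L$. Thus $L\cap E=\Lambda_1\cap E$, and $L\in V$.

The same argument, applied to the separated subtrees $X_2$ and $g^{-1}X_1$, shows that $g^{-1}Lg=\langle H_2,\ g^{-1}H_1g\rangle$ lies in $U$. Hence $g\in\mathcal N(U,V)$. The mixing statement now follows from Lemma 1. ∎

## 4. Proof of Theorem A

The Bass–Serre tree $T$ of $\Gamma$ has vertex set $\Gamma/\langle b\rangle$ and is regular of degree $|m|+|n|$. Its edge stabilizers are the conjugates of the infinite cyclic group $\langle b^n\rangle$. The element $b$ fixes the vertex $v=\langle b\rangle$ and permutes its neighbours in two cycles, of lengths $|m|$ and $|n|$. Since both lengths are at least $2$, condition $(*)$ holds.

**The case $P=\infty$.** A nontrivial element that fixes an edge has infinite order, and by local finiteness it has a positive power fixing $v$. Conversely, every nontrivial element of $\langle b\rangle$ has a nontrivial power fixing an edge. So a subgroup $\Lambda$ is edge-free if and only if $\Lambda\cap\langle b\rangle=\{1\}$. Thus $\mathcal K_\infty=\mathcal F(\Gamma)$, and Theorem C applies.

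**The case $|m|=|n|$, $P<\infty$.** Here $tb^nt^{-1}=b^{\pm n}$, so every subgroup of $\langle b^n\rangle$ is normal in $\Gamma$. In particular, $\langle b^n\rangle$ is the stabilizer of every edge. The normal subgroup $M=\langle b^{\operatorname{lcm}(P,n)}\rangle$ acts trivially on $T$, and the action of $\Gamma/M$ satisfies $(*)$.

For finite $N$, each of the numbers $\mathrm{Ph}(N)$ and $\operatorname{lcm}(N,n)$ records exactly the primes $p$ with $|N|_p>|n|_p$, together with the valuations $|N|_p$ at those primes. Hence $\mathrm{Ph}(N)=P$ if and only if $\operatorname{lcm}(N,n)=\operatorname{lcm}(P,n)$. It follows that $\Lambda$ has phenotype $P$ if and only if $\Lambda\cap\langle b^n\rangle=M$. Equivalently, $\Lambda$ contains $M$ and $\Lambda/M$ is edge-free.

So $\Lambda\mapsto\Lambda/M$ is an equivariant homeomorphism from $\mathcal K_P$ onto $\mathcal F(\Gamma/M)$. The image of $\mu$ in $\Gamma/M$ is non-degenerate, and Theorem C applies again. ∎

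## 5. Proof of Theorem B

Choose a prime $p$ with $|m|_p\ne|n|_p$. By the definition of the phenotype, $p\nmid P$, and the integer $N=P\,p^{|mn|_p+1}$ satisfies $\mathrm{Ph}(N)=P$. Put
$$U=\{\Lambda\in\mathcal K_P:\Lambda\cap\langle b\rangle=\langle b^N\rangle\}.$$
This set is open in $\mathcal K_P$, since it is defined by conditions on $b,b^2,\dots,b^N$. It contains $\langle b^N\rangle$, which fixes $v$ and so has infinitely many vertex orbits.

Replacing the generator $t$ by $t^{-1}$ exchanges $m$ and $n$, so we may assume $|m|_p>|n|_p$. The set $\mathcal N(U,U)$ is closed under inversion, so replacing $\mu$ by the measure $g\mapsto\mu(g^{-1})$ does not change $\mu^k(\mathcal N(U,U))$. We may therefore also assume $\mu(t)>\mu(t^{-1})$. Write $m/n=m'/n'$ in lowest terms, so that $p\mid m'$ and $p\nmid n'$.

Let $s_1,s_2,\dots$ be independent with law $\mu$. Let $h_i$ be the exponent sum of $t$ in $s_1\cdots s_i$, with $h_0=0$. By the gambler's ruin formula, this integer walk, once at $1$, ever reaches $0$ with probability $\mu(t^{-1})/\mu(t)$. So the event that $h_i\ge1$ for all $i\ge1$ has probability
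$$\mu(t)\Bigl(1-\frac{\mu(t^{-1})}{\mu(t)}\Bigr)=\mu(t)-\mu(t^{-1}).$$

On this event, fix $k\ge1$, put $g=s_1\cdots s_k$, and define the integers
$$e_i=Pmn\,(m')^{h_i}(n')^{k-h_i}\qquad(0\le i\le k).$$
They are multiples of $mn$, so the defining relation gives $s_ib^{e_i}s_i^{-1}=b^{e_{i-1}}$. Hence
$$g\,b^{e_k}g^{-1}=b^{e_0}.$$
Now $N\mid e_k$ because $h_k\ge1$, whereas $N\nmid e_0$ because $|e_0|_p=|mn|_p$. So for every $\Lambda\in U$, the conjugate $g\Lambda g^{-1}$ contains $b^{e_0}$ and therefore lies outside $U$. Thus $g\notin\mathcal N(U,U)$ with probability at least $\mu(t)-\mu(t^{-1})$. ∎
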